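\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}

\title{Comparing transverse and Legendrian links in tight contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the work of Dynnikov and of Dynnikov and Prasolov, the equivalence of transverse and of Legendrian links in the standard contact three-sphere is decidable. We give an algorithm that compares hyperbolic Legendrian links, and null-homologous hyperbolic transverse links, up to contactomorphism in arbitrary closed tight contact three-manifolds. We also show that the equivalence of rectangular diagrams is decidable for every set of allowed stabilization types. In particular, the equivalence of braids under conjugations and exchange moves is decidable in polynomial space.
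\end{abstract}

\maketitle

\section{Introduction}

Stabilizations of oriented rectangular diagrams of links come in four oriented types, $\overrightarrow{\mathrm I}$, $\overleftarrow{\mathrm I}$, $\overrightarrow{\mathrm{II}}$, $\overleftarrow{\mathrm{II}}$. For a set $\mathscr T$ of these types, let $\mathscr R/\langle\mathscr T\rangle$ be the set of diagrams modulo exchange moves and (de)stabilizations of types from $\mathscr T$. The sixteen quotients have the following meanings \cite{Dy,DP13,NT,OST}:
$$\begin{array}{ll}
\text{no types:}&\text{exchange classes;}\\
\text{one type:}&\text{transverse-Legendrian links modulo exchange moves;}\\
\text{one I and one II:}&\text{braids modulo conjugations and exchange moves;}\\
\text{both I or both II:}&\text{Legendrian link types;}\\
\text{three types:}&\text{transverse link types;}\\
\text{four types:}&\text{topological link types.}
\end{array}$$

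Dynnikov \cite{Dy} solved the equivalence problem for one type. Combining this with \cite{DS}, he obtained an algorithm for comparing transverse knots with trivial orientation-preserving symmetry group. Dynnikov and Prasolov \cite{DP} then solved the problem for all Legendrian and transverse links in the standard $\mathbb S^3$. These methods rely on rectangular diagrams, and thus on the ambient manifold being $\mathbb S^3$. They also leave open the third line of the table. There, Birman and Menasco \cite{BM} proved a finiteness theorem, and Menasco \cite{Me} gave algorithms recognizing individual moves.

We extend these results in two directions.

First, we allow any closed tight contact three-manifold, given as a part of the input. Theorem~\ref{hyp-theo} states that equivalence up to contactomorphism is then decidable for hyperbolic Legendrian links and for null-homologous hyperbolic transverse links. No condition is imposed on the symmetry group, and the contact structure need not be fillable or universally tight.

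Second, Theorem~\ref{grid-theo} states that the equivalence problem is decidable for all sixteen quotients. For the nine quotients in the first three lines, equivalent diagrams of size at most $n$ are connected through diagrams of size at most $3n^3+n$. This gives a polynomial space algorithm, in particular for the problem solved in \cite[Theorem~4.1]{Dy}.

Both proofs show that a sequence of moves passing through a very complicated object can be replaced by one that avoids it. The basic tool is Honda's method of state transitions \cite{Ho2}. The analysis of large families of parallel dividing arcs by means of holonomy and fibered prisms follows the ideas of Colin, Giroux, and Honda \cite{CGH}. Their finiteness theorems bound the number of contact structures but do not decide when two of them coincide. Our use of dihedral angles is modeled on the combinatorial area argument of Casson and Lackenby \cite{La}. Theorem~\ref{grid-theo} depends on the commutation theorem of \cite{DP}.

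\section{Notation}

Contact structures are positive and cooriented, and contactomorphisms preserve coorientations. Links are oriented and have numbered components. A link is \emph{hyperbolic} if its complement has a complete hyperbolic metric of finite volume.

As in \cite{DP}, a \emph{morphism} from $L\subset M$ to $L'\subset M'$ is an isotopy class of orientation-preserving diffeomorphisms $(M,L)\to(M',L')$. We call it \emph{contact} if it contains a contactomorphism. A Legendrian stabilization $S_\pm$ takes place in a tubular neighborhood of the link, so it comes with a canonical morphism. We use these to regard a morphism between two links as a morphism between their stabilizations.

We use convex surface theory \cite{Gi,Ho1} freely, including Giroux's flexibility theorem and criterion, Legendrian realization, and edge rounding. We also need the following facts.

\begin{enumerate}
\item[(C1)] A convex sphere with connected dividing set bounds a unique tight ball \cite{El}. Gluing two tight balls along a convex disc with one dividing arc gives a tight ball \cite{Ho2}.
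\item[(C2)] Let $\gamma$ be the dividing circle of a tight ball, and $\alpha$ an arc on the boundary sphere meeting $\gamma$ at its ends and at one interior point. There are two such configurations, which are mirror images of each other. The ball contains a bypass attached along $\alpha$ in exactly one of the two cases \cite[Section~1]{Ho2}.
\item[(C3)] Suppose two convex surfaces have the same Legendrian boundary, with negative twisting, and are isotopic relative to it. Then one is obtained from the other by isotopies through convex surfaces and pushes across bypasses. For a handlebody with convex boundary, tightness is decidable, and the isotopy classes of tight structures form a finite computable set \cite{Ho2}.
\item[(C4)] A solid torus with two dividing curves, each meeting the meridian $k$ times, carries at most $k$ tight structures. They are distinguished by the relative Euler class \cite{Ho1}.
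\end{enumerate}

Contact manifolds and links are given by finite data, for instance by contact surgery diagrams or by piecewise polynomial formulas with algebraic coefficients. Transverse links are given by Legendrian approximations. By Gray's theorem and the openness of the contact condition, an isotopy between contact structures can be found by exhaustive search whenever it exists. Thus, if a structure is known to be isotopic to a member of a finite list, such a member can be found. We use this without further mention.

\section{Cancelling negative stabilizations}

Let $L=L_1\cup\ldots\cup L_m$ be a Legendrian link with a Seifert surface $\Sigma$. Denote by $-k_i$ the twisting number of $L_i$ with respect to $\Sigma$, and put
$$D=\sum_ik_i+\rot_\Sigma(L)-\chi(\Sigma)=-\tb(L)+\rot_\Sigma(L)-\chi(\Sigma).$$
A negative stabilization of $L_i$ increases $k_i$ by one and preserves $D$. In a tight manifold, $D\geqslant0$ by the Bennequin--Eliashberg inequality \cite{El}.

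\begin{prop}\label{cancel-prop}
Let $\eta$ be a morphism from $L$ to $L'$, where both are Legendrian links in tight contact manifolds. Suppose that $k_i\geqslant D+4$ for all $i$. If $\eta$ becomes contact after a negative stabilization of the $j$th components of $L$ and $L'$, then $\eta$ is contact.
\end{prop}

The count of half-discs used below is standard, compare \cite{EH}. For restrictions of Etnyre on non-destabilizable knots in terms of the genus, see \cite[Remark~2.3]{HKST}. Our point is that the count gives uniqueness of the destabilization, together with its morphism.

\begin{proof}
Identify the two stabilized links by the given contactomorphism, and call the result $K$. Let $N(K)$ be a small standard neighborhood. We regard Seifert surfaces of $K$ as surfaces in its exterior bounded by Legendrian ruling curves.

Let $\Sigma$ be any convex Seifert surface of $K$ in the given isotopy class, with positive and negative regions $R_\pm$. The region $R_-$ meets $\partial\Sigma$ in $k=1+\sum_ik_i$ intervals, and
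$$\chi(R_+)+\chi(R_-)=\chi(\Sigma)+k,\qquad\chi(R_+)-\chi(R_-)=\rot_\Sigma(K).$$
Call a component of $R_-$ a \emph{half-disc} if it is a disc containing exactly one of these intervals, and let $b$ be the number of half-discs. By Giroux's criterion, any other disc component contains at least two intervals. Hence $2\chi(R_-)\leqslant2b+(k-b)$, which gives
$$b\geqslant\chi(\Sigma)-\rot_\Sigma(K)=k-D.$$
So at least $k_j+1-D\geqslant5$ half-discs are adjacent to $K_j$.

Each such half-disc $h$ gives a bypass for $\partial N(K_j)$. Attaching it thickens $N(K)$ to a standard neighborhood of a link $K^h$ of which $K$ is a negative stabilization \cite{Ho1,EH}. We claim that the canonical morphisms between the links $K^h$ are contact.

If $h$ and $h'$ occupy non-consecutive intervals, their bypasses are disjoint. Then $K^h$ and $K^{h'}$ are both negative stabilizations of the $j$th component of the link obtained by attaching both bypasses. They are therefore Legendrian isotopic within its neighborhood. Since there are at least five half-discs, any two of them are joined by a chain of non-consecutive pairs. This proves the claim for a fixed $\Sigma$.

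Now push $\Sigma$ across a bypass. The attaching arc meets at most three dividing arcs, so it misses one of our half-discs. The bypass given by that half-disc lies in both the old and the new surface. By (C3), the claim extends to all convex surfaces isotopic to $\Sigma$ relative to the boundary. The contact flow along $K$ in its standard neighborhood moves the ruling curves around $\partial N(K)$. Hence the boundary need not be kept fixed.

It remains to see that $L$ and $L'$ occur among the $K^h$. In $N(L_j)\setminus N(K_j)$, take a convex annulus between ruling curves of the Seifert slope. It has more endpoints of dividing arcs on the side of $K_j$, so it has a boundary-parallel arc there. The corresponding destabilization lies in $N(L_j)$ and has the twisting of $L_j$, so it is Legendrian isotopic to $L_j$ in $N(L_j)$. In particular, the arc cuts off a half-disc of $R_-$. Extend the annulus to a convex Seifert surface. Do the same for $L'$, using $\eta(\Sigma)$. The two surfaces are isotopic, and the claim completes the proof.
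\end{proof}

\section{Decidability for all sets of stabilization types}

We refer to \cite{Dy} for the definitions of rectangular diagrams and their elementary moves. The \emph{size} of a diagram is the number of its vertical edges.

\begin{theo}\label{grid-theo}
For every set $\mathscr T$ of oriented types, the equivalence problem for $\mathscr R/\langle\mathscr T\rangle$ is decidable.

Suppose that $\mathscr T$ contains at most one oriented type~{\rm I} and at most one oriented type~{\rm II}. Then any two equivalent diagrams of size at most $n$ are connected by allowed moves through diagrams of size at most $3n^3+n$, and the problem is decidable in polynomial space.
\end{theo}

A diagram $R$ defines a link $\widehat R\subset\mathbb S^3$ that is Legendrian both for the standard structure $\xi_+$ and for its mirror image $\xi_-$. Every elementary move induces a morphism \cite[Section~3]{DP}. We use two known facts.

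\begin{enumerate}
\item[(R1)] Exchange moves and type~I moves induce $\xi_+$-contact morphisms, while the two oriented types~II act as $S_+$ and $S_-$. Conversely, every $\xi_+$-contact morphism is induced by a chain of moves with no type~II moves. The same holds for $\xi_-$ with I and II interchanged.
\item[(R2)] If a morphism from $\widehat R$ to $\widehat R'$ is induced both by a chain with no type~I moves and by a chain with no type~II moves, then $R$ and $R'$ are related by exchange moves.
\end{enumerate}
For the converse in (R1), a contactomorphism of $\mathbb S^3$ is contact isotopic to the identity \cite{El}, and the proof of \cite[Proposition~4.4]{OST} follows the resulting Legendrian isotopy by elementary moves. Statement (R2) is the uniqueness part of the commutation theorem of Dynnikov and Prasolov, see \cite[Theorem~1.2 and Section~4]{DP}.

\begin{proof}[Proof of Theorem~\ref{grid-theo}]
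The seven sets containing both types~I or both types~II are covered by \cite{DP} and by the solution of the topological problem \cite{Ma}. Let $\mathscr T$ be one of the other nine sets.

Suppose a chain of allowed moves leads from $R_1$ to $R_2$ and induces a morphism $\eta$. Number the components of $R_2$ accordingly. For $t\in\mathscr T$, let $a_{i,t}$ be the number of stabilizations of type $t$ on the $i$th component in the chain, minus the number of such destabilizations.

The $\xi_\pm$-fronts of both diagrams have at most $q=n(n-2)$ crossings and at most $2n$ cusps. Up to sign, $a_{i,t}$ is a difference of Thurston--Bennequin numbers, so $|a_{i,t}|\leqslant2q+n$. Take the surface produced from $R_1$ by Seifert's algorithm. For either contact structure and either orientation of the link, we have
$$k_i\geqslant-q,\qquad D\leqslant2q+2n.$$

Put $N=3n^2$, so that $N\geqslant3q+2n+4$. For all $i$ and all $t\in\mathscr T$, stabilize the $i$th component of $R_1$ with type $t$ exactly $N$ times, and that of $R_2$ exactly $N-a_{i,t}$ times. Denote the results by $R_1'$ and $R_2'$.

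We claim that $\eta$, viewed as a morphism from $\widehat R_1'$ to $\widehat R_2'$, is $\xi_+$-contact. This is immediate from (R1) if $\mathscr T$ contains no type~II. Otherwise all type~II moves in the chain are Legendrian (de)stabilizations of the same sign. Reversing the orientation of the links if necessary, we may assume the sign is negative. Then $\eta$ becomes contact after sufficiently many further negative stabilizations. Since $R_1'$ satisfies $k_i\geqslant N-q\geqslant D+4$, Proposition~\ref{cancel-prop} removes them one at a time.

In the same way, $\eta$ is $\xi_-$-contact. By (R1) and (R2), the diagrams $R_1'$ and $R_2'$ are related by exchange moves. There are at most $n/2$ components, so their common size is at most $n+3n^3$. We have thus reduced the problem to reachability in a graph whose vertices have descriptions of polynomial length. By Savitch's theorem, this is decidable in polynomial space.
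\end{proof}

A braid word is converted into a rectangular diagram in polynomial time. The third line of the table in the introduction therefore gives the following.

\begin{coro}
Whether two braids are related by a sequence of conjugations and Birman--Menasco exchange moves is decidable in space polynomial in the number of strands and the word length.
\end{coro}

\section{Decidability for hyperbolic links}

\begin{theo}\label{hyp-theo}
There is an algorithm that, given closed tight contact three-manifolds $M$, $M'$ and hyperbolic Legendrian links $L\subset M$, $L'\subset M'$, decides whether some contactomorphism $M\to M'$ takes $L$ to $L'$. The same holds for null-homologous hyperbolic transverse links.
\end{theo}

Let $X$ be the complement of an open standard neighborhood of $L$. Each torus of $\partial X$ is convex with two dividing curves, and we fix the contact germ along $\partial X$. A contact structure on $X$ is called \emph{good} if gluing the neighborhood back gives a tight manifold. We write $\xi\equiv\xi'$ if $\xi$ and $\xi'$ are isotopic relative to $\partial X$ after Dehn twists along boundary-parallel tori. Most of this section is devoted to deciding this relation for good structures.

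The plan is to make the edges of an ideal polyhedral decomposition Legendrian. If their twisting is very negative, then either an edge can be destabilized in a way that survives any single bypass move, or almost all of the twisting lies in collars of $\partial X$. Contact structures on collars can be compared directly.

\medskip\noindent\emph{Classes and states.}
Take the Epstein--Penner decomposition \cite{EP} of the interior of $X$ into convex ideal polyhedra, and truncate it. For each cusp $c$, the boundary torus $T_c=\mathbb R^2/\Lambda_c$ is tiled by convex Euclidean polygons. The dihedral angles $\theta$ add up to $2\pi$ around each edge. By \cite{Ri}, a closed path in the dual graph of a polyhedron that repeats no edge satisfies
\begin{equation}\label{rivin-eq}
\sum(\pi-\theta)\geqslant2\pi,
\end{equation}
with equality only if the path encircles one vertex.

By a \emph{block} we mean either $X$ with this decomposition, or a collar $T_c\times[0;1]$ decomposed into the products of the tiles with $[0;1]$. Its \emph{edges} and \emph{faces} are those not contained in its boundary. Each boundary torus of a block is equipped with a dividing set passing through the endpoints of the edges, which we call its \emph{type}. The type of the original boundary of $X$ is denoted by $t_0$.

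Removing a tube around each edge $e$ leaves a handlebody $H$, with an annulus $A_e\subset\partial H$ for each $e$. The faces cut $H$ into balls. The boundary of such a ball $B$ consists of faces, of \emph{rectangles} $r\subset A_e$, and of \emph{caps} lying in the boundary of the block. The dihedral angle at $r$ is denoted by $\theta_r$.

Suppose the edges are Legendrian, with twisting numbers $-n_e$ relative to the faces, and the tubes are standard neighborhoods. Then $\partial H$ is convex. Its dividing set is fixed outside the annuli, and consists in $A_e$ of two helices making $n_e$ turns. We always require $n_e\geqslant1$.

A \emph{class} $x$ is an isotopy class of tight structures on $H$ with such a boundary. Its \emph{level} is $|x|=\sum_en_e$. Filling in the tubes gives a structure $\xi_x$ on the block, and a class on $X$ is called good if $\xi_x$ is good. Stabilizing $e$ changes $x$ by attaching a bypass along a spanning direction of $A_e$. The inverse operation is a \emph{destabilization} of $x$.

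Every tight structure on a block has the form $\xi_x$. Two tight structures $\xi_x$ and $\xi_{x'}$ are isotopic relative to the boundary if and only if $x$ and $x'$ have a common stabilization. Indeed, by Gray's theorem we are dealing with two smoothly isotopic systems of Legendrian arcs. After enough stabilizations, the smooth isotopy can be deformed into a Legendrian one. This is the Fuchs--Tabachnikov theorem \cite{FT} in the form of \cite[Theorem~7]{CP}, whose proof is local and applies to arcs with fixed ends.

Make the faces convex with Legendrian boundary. Their dividing sets, whose arcs we call \emph{chords}, form a \emph{state} of $x$. After rounding, each sphere $\partial B$ has a single dividing circle $\gamma$. By (C1), a state determines the class. By (C3), any two states of $x$ are connected by \emph{transitions}, each of which pushes a face across a bypass contained in one of the balls \cite{Ho2}.

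\medskip\noindent\emph{Walls and cuts.}
For a homomorphism $a:\Lambda_c\to\mathbb Z$, let $Y_a$ be the quotient of
$$\bigl(\mathbb R^2\times\mathbb R,\ \ker(\cos z\,du_1-\sin z\,du_2)\bigr)$$
by the action $(u,z)\mapsto(u+\lambda,z+2\pi a(\lambda))$, $\lambda\in\Lambda_c$. We think of the \emph{height} $z$ as increasing away from the cusp, and orient $\mathbb R^2$ accordingly. We fix a norm on the homomorphisms $a$.

Remove thin round tubes about the vertical Legendrian lines over the vertices of the tiling. The vertical strips over its edges cut the rest into columns. The dividing set of a strip consists of horizontal segments at intervals of $\pi$ in height. The dividing set of a rounded column consists of two helices. A helix rises by $\pi-\theta$ in passing a corner with angle $\theta$, and hence by $2\pi$ in one turn.

For each $a$, fix a convex punctured torus $P_a$ isotopic to a section. We take its boundary to consist of Legendrian meridians of the tubes, each meeting the dividing set twice. It defines a type, also denoted by $P_a$. In each column, fix a \emph{prism}: a compact piece bounded by two convex discs with one dividing arc each. We choose the prisms so long that $P_a$ lies in their union, at least two turns away from their ends.

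A \emph{wall} of a state at the cusp $c$ is an identification, for some $a$, of the lateral annuli of these prisms with annuli on the spheres $\partial B$ encircling the corresponding caps. It must respect dividing sets, signs, and the subdivision into faces and rectangles. It must also be consistent wherever two prisms meet.

If a state has a wall, its class has a representative containing the union of the prisms. Indeed, by flexibility we may give $\partial H$ and the faces the model characteristic foliations along the wall. Insert the prisms. The remaining parts of the balls are balls with connected dividing sets, and we fill them with tight structures. By (C1), this gives the original class, and the construction is unique up to isotopy. The same applies to several disjoint walls.

Cutting $B$ along the ends of the prisms does not affect which case of (C2) an arc belongs to. Therefore:
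\begin{equation}\label{miss-eq}
\begin{minipage}{0.85\textwidth}
a bypass in $B$ whose attaching arc misses the annuli of the walls can be chosen to miss the prisms.
\end{minipage}
\end{equation}

A \emph{cut} of a class $x$ on $X$ is a presentation of $x$ as the union of a class on $X$, called the \emph{core}, and of classes on collars at some of the cusps. The pieces are glued along punctured tori of types $t_0$ or $P_a$, called the \emph{types of the cut}. Their levels add up to $|x|$ to within a constant depending on these types. Walls at distinct cusps define a cut along the surfaces $P_a$. We allow the cut with no collars at all.

The \emph{label} of a cut at $c$ is the contact structure on the collar $T_c\times[0;1]$, with its tubes filled in, viewed up to isotopy and Dehn twists. If there is no collar at $c$, the type is $t_0$ and the label is that of an invariant collar. The types, the labels, and the core determine $\xi_x$ up to $\equiv$.

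A label is \emph{good} if gluing the standard solid torus to its bottom gives a tight solid torus. All labels of cuts of good classes are good.

\begin{lemm}\label{label-lem}
For a collar with bottom type $t_0$ and a given top type, the good labels form a finite computable set.
\end{lemm}

\begin{proof}
Take a convex vertical annulus $A$ whose boundary curves are Legendrian meridians of the link component. It extends to a meridian disc of a tight solid torus, so it has no closed dividing curves. Hence it has finitely many possible dividing sets up to Dehn twists along its core. The complement of $A$ in the collar is a solid torus.

Consider pairs consisting of a dividing set on $A$ and a tight structure on its complement. By (C3), we can list them up to twisting and select those giving good labels. Two pairs give isotopic structures if and only if they are connected by pushing $A$ across bypasses. These steps can also be listed: take a tight structure on the complement of $A$ and the bypass, and attach the bypass to either side.

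The Dehn twists of the collar are generated by two elements. One is the meridional twist, which twists the dividing set of $A$. The other is the twist along the bottom dividing curves, which is represented by a contactomorphism and so acts trivially. Thus good labels are the components of a finite computable graph.
\end{proof}

\noindent\emph{Sites.}
Let $\tau_r$ be the middle line of a rectangle $r\subset\partial B$, parallel to the edge. Let $p_1,\ldots,p_k$ be the successive points of $\tau_r\cap\gamma$. The points $p_1$ and $p_k$ cut $\gamma$ into two arcs, both of which we orient from $p_1$ to $p_k$. Every other point $p_i$ then has an intersection sign, which does not depend on the direction of $\tau_r$. On a prism of the model, all these signs agree. We call a point \emph{right} if it has the same sign as in the model, and \emph{wrong} otherwise.

A rectangle is \emph{rich} if it has more than ten wrong points. In this case $n_e\geqslant5$ for its edge $e$. A state is \emph{rich} if it has a rich rectangle, and \emph{poor} otherwise.

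A \emph{site} is a subarc of $\tau_r$ from $p_{i-1}$ to $p_{i+1}$ along which $B$ contains a bypass. Removing this bypass destabilizes the class, provided $n_e\geqslant2$. Every destabilization is given by a site of some state, since the faces can be chosen disjoint from its bypass.

\begin{lemm}\label{site-lem}
Let $r$ be a rich rectangle.
\begin{enumerate}
\item If the state has at most one wall at each cusp, then $r$ has a site disjoint from the walls.
\item If a bypass whose attaching arc misses $\tau_r$ is removed from the ball, then $r$ still has a site.
\end{enumerate}
\end{lemm}

\begin{proof}
A prism has no sites. Otherwise, after embedding it in a tight three-torus, we could destabilize a Legendrian fiber. This is impossible, since the fibers have maximal twisting \cite{Ka}.

Any subarc of $\tau_r$ without sites is, together with $\gamma$, homeomorphic to the corresponding configuration on a prism. This follows by induction on the number of intersection points. By (C2), the absence of a site at $p_i$ prescribes the component of $\gamma\setminus\{p_{i-1},p_i\}$ that contains $p_{i+1}$. In the model, this component contains none of the earlier points, so the configuration extends uniquely.

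The arc $\tau_r$ crosses at most two annuli of walls, each once, and all its points in them are right. Their boundary circles meet $\gamma$ twice and separate the ends of $\tau_r$. Consider one of the at most three remaining subarcs, and suppose it has no site. It is then a model spiral. The parts of $\gamma$ cut off by the adjacent circles lie next to its first and last points, so all its other points are right. If none of the subarcs had a site, $r$ would have at most six wrong points. This proves (1).

In the annulus $\partial B\setminus\{p_1,p_k\}$, the dividing set consists of two spanning arcs both before and after the removal of the bypass. A bypass move changes such a pair by at most one Dehn twist \cite{Ho1}. So the sum of the signs changes by at most two, and the number of wrong points by at most one. Now (2) follows from the argument for (1).
\end{proof}

\begin{lemm}\label{join-lem}
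Let $s$ be a rich state of a good class $x$. Any two destabilizations given by sites of $s$ are connected by stabilizations and destabilizations through classes of level less than $|x|$.
\end{lemm}

\begin{proof}
First consider two destabilizations of an edge $e$ with $n_e\geqslant3$. Suppose that their bypasses lie in a solid torus $V\subset H$ bounded by $A_e$ and a parallel annulus, which we may take to be convex.

The union of $V$ with the tube of $e$ is a tight ball. Hence $\partial V$ has two dividing curves, each meeting the core of $A_e$ once. Say that each meets the meridian of $V$ in $k$ points. Stabilizing $e$ twists these curves along the core of $A_e$. It never makes them meridional, since the ball is tight. Therefore stabilization increases $k$ by one.

Let $V_0$ be the tight solid torus with $k=1$. The structures $V_{ij}=S_+^iS_-^jV_0$ with $i+j=k-1$ are tight and have distinct Euler classes. By (C4), there are no others. If $V=V_{ij}$, a destabilization inside $V$ replaces it by $V_{i-1,j}$ or $V_{i,j-1}$. So our two destabilizations either coincide or are both stabilizations of the class containing $V_{i-1,j-1}$.

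Now let $r$ be a rich rectangle, lying in $A_e\cap\partial B$. The bypasses of any two sites of $r$ lie in a solid torus as above, namely a collar of $A_e$ together with $B$, pushed away from the rest of $\partial B$. Thus the assertion holds for them.

Let $\sigma$ be a site of another rectangle. By Lemma~\ref{site-lem}(2), some site of $r$ has a bypass disjoint from that of $\sigma$. If the two sites belong to different edges, removing both bypasses gives a common destabilization. If they belong to the same edge, take for $V$ a regular neighborhood of the union of $A_e$ and the two bypasses.
\end{proof}

\noindent\emph{Poor states.}
A \emph{corner} of a face at $c$ is one of its sides lying in $T_c$. For a collar, we consider only corners at the bottom. A \emph{corner chord} joins the two sides adjacent to a corner. Choose one corner at each cusp $c$, and let $N_c$ be the number of its corner chords. We number these chords starting from the corner.

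\begin{lemm}\label{poor-lem}
For a block, there are computable constants $C$, depending on its boundary types, and $W(t)$, depending only on the type $t$ at the cusp $c$ (at the bottom, for a collar), such that every poor state has the following properties.
\begin{enumerate}
\item Every corner at $c$ has between $N_c-C$ and $N_c+C$ corner chords. At most $C$ chords are not corner chords.
\item For all but at most $C$ integers $h\in[1;N_c]$, there is a wall at $c$ with $\|a\|\leqslant W(t)$ lying within $C$ chords of the $h$th corner chords.
\end{enumerate}
\end{lemm}

\begin{proof}
We write $O(1)$ for computable bounds depending on the boundary types.

\emph{Step 1.} If a component of $\gamma\setminus\tau_r$ leaves $\tau_r$ and returns from the same side, one of its ends is wrong or extreme. So each side of a face carries at most twelve \emph{returning} chords, that is, chords with both ends on this side. Only $O(1)$ chords end on the boundary of the block. It follows that the chords fall into $O(1)$ \emph{stacks}, which are maximal families of parallel chords with consecutive endpoints.

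Now let a component of $\gamma\setminus\tau_r$ run in its positive direction from a right point $p_i$ to a right point $p_j$. Closing it up along $\tau_r$ gives a curve separating $p_1$ from $p_k$. Its algebraic intersection number with the two oriented halves of $\gamma$ is the same as in the model. That is, the signed count of points passed in going from $p_i$ to $p_j$ along $\tau_r$ equals two.

There are at most ten wrong points. So $|j-i|\leqslant22$, and $j=i+2$ unless a wrong point lies between $p_i$ and $p_j$. Hence all but $O(1)$ points $p_i$ are \emph{regular}: they are right, and their neighbors along $\gamma$ among the points of $\tau_r$ are $p_{i-2}$ and $p_{i+2}$.

\emph{Step 2.} Cut each circle $\gamma$ at all irregular points, at all passages through caps, and at all chords that have fewer than two neighbors on one side in their stack. This leaves $O(1)$ arcs.

Let $J$ be one of these arcs that meets some $\tau_r$ twice. Take a shortest subarc with both ends on the same $\tau_r$. It joins $p_i$ to $p_{i+2}$ and meets every other middle line at most once. Its continuation runs parallel to it through the same stacks, two chords away, and so on in both directions.

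Thus $J$ winds periodically around a closed path in the dual graph of the polyhedron, and this path repeats no edge. We call $J$ a \emph{coil}, and denote the number of its full turns by $w_J$. The arcs that are not coils contain $O(1)$ chords in total.

\emph{Step 3.} We show that $w_J=O(1)$ unless $J$ encircles a vertex. In a collar there are no other coils, so suppose that the block is $X$.

Introduce heights on each $A_e$ as on a tube of the model, placing the faces at their dihedral angles. This is possible because the angles add up to $2\pi$. Orient a coil $J$, and measure the height at each of its rectangles in the direction in which $J$ advances from turn to turn.

One turn raises the height by $2\pi$. Crossing a rectangle $r$ raises it by $\pi-\theta_r$, as in the model, since the points of $J$ are right. Crossing a face through a stack $f$ changes the height by an amount $o$ that is the same for all chords of $f$.

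Reversing $J$ reverses both the direction of travel and the direction in which heights are measured, so it preserves $o$. Passing to the other side of the face, with the same direction of heights, reverses only the direction of travel. So $o=o(f^\pm)$ depends only on the stack and the side of the face, and $o(f^-)=-o(f^+)$. We obtain
\begin{equation}\label{hol-eq}
\sum_{r\in J}(\pi-\theta_r)-2\pi=-\sum_{f^\pm\in J}o(f^\pm).
\end{equation}

Counting the chords of a stack $f$ from both sides gives
$$\sum_{J\ni f^+}w_J-\sum_{J\ni f^-}w_J=O(1).$$
This is a system $Aw=b$, $w\geqslant0$, in which $A$ and $b$ range over finite computable sets. By the Minkowski--Weyl theorem, $w=w^0+v$, where $w^0=O(1)$, $v\geqslant0$, and $Av=0$.

Multiply \eqref{hol-eq} by $v_J$ and sum over $J$. The right-hand sides cancel because $Av=0$. By \eqref{rivin-eq}, we get $v_J=0$ unless $J$ encircles a vertex, as required.

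Consequently, all but $O(1)$ chords lie, on both sides of their face, on coils encircling vertices. Each turn of such a coil passes once through every corner at its vertex. Since the tiling of $T_c$ is connected, (1) follows.

\emph{Step 4.} Between a corner and its $h$th corner chord there are only corner chords, returning chords, and chords ending on that corner. So both ends of the $h$th chord lie at a height differing from $\pi h$ by a bounded amount, where heights are measured from the ends of the edges at $c$. This bound depends only on $t$.

For all but $O(1)$ values of $h$, a range of any prescribed bounded length around $h$ contains none of the places at which the circles $\gamma$ were cut in Step~2. In such a range we see one stack at each corner, and coils encircling the vertices.

Lift the tiling to $\mathbb R^2$. At one vertex, shift the height so that the dividing set and its signs agree with the model. Extend this normalization to the other vertices by requiring that the two ends of each chord have equal heights. This is consistent around each tile, since a coil rises by $2\pi=\sum(\pi-\theta_r)$ in one turn.

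A deck transformation $\lambda\in\Lambda_c$ shifts the resulting heights by a constant. It preserves the dividing sets and their signs, so the constant has the form $2\pi a(\lambda)$ with $a(\lambda)\in\mathbb Z$. We have thus identified the pattern in our range with that of $Y_a$. The bound at the beginning of this step gives $\|a\|\leqslant W(t)$ for a computable $W(t)$. Taking the range long enough to contain the prisms for all such $a$, we obtain (2).
\end{proof}

\noindent\emph{A finite graph.}
Let $\mathscr W_0$ consist of $t_0$ and the types $P_a$ with $\|a\|\leqslant W(t_0)$. Let $\mathscr W_1$ be obtained from it by adding the types $P_a$ with $\|a\|\leqslant W(t)$ for some $t\in\mathscr W_0$. Both sets are finite.

In Lemma~\ref{poor-lem}(2), we may take $h$ within a bounded distance of $N_c$ while avoiding any bounded number of prescribed places. If $N_c$ is too small for this, we use no wall at $c$. By Lemma~\ref{poor-lem}(1), only a bounded level is then left beyond the walls. Hence we can compute successively constants $B_0\leqslant B_1\leqslant B_2$ with the following properties.

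\begin{enumerate}
\item[(B0)] A poor state on $X$ with boundary types in $\mathscr W_0$ has walls that leave a core of level at most $B_0$. Their types lie in $\mathscr W_1$, and in $\mathscr W_0$ if the boundary types are $t_0$. The walls can be chosen to miss the attaching arc of any given site or transition.
\item[(B1)] Suppose a cut has types in $\mathscr W_1$ and a core of level at most $B_0$, and each of its collars has a poor state. Then walls in these states define a new cut, with types in $\mathscr W_0$ and a core of level at most $B_1$. Collars in which no wall is chosen are absorbed in the new core.
\item[(B2)] Suppose two cuts are defined by walls of the same poor state, have types in $\mathscr W_0$, and have cores of level at most $B_1$. Then there is a third cut defined by walls of this state, lying on the boundary side of both, with types in $\mathscr W_0$ and a core of level at most $B_2$.
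\end{enumerate}
We also take $B_2$ to be at least the levels of the two classes that we wish to compare.

Define a graph $G$ as follows. A vertex consists of types from $\mathscr W_1$, good labels, and a class on $X$ with these boundary types and of level at most $B_2$, called the core. There are two kinds of edges:
\begin{enumerate}
\item[(E1)] destabilize the core;
\item[(E2)] present the core as the union of a smaller core and some collars, and add these collars to the labels.
\end{enumerate}
By (C3) and Lemma~\ref{label-lem}, the graph $G$ is finite and computable. To list the edges (E2), glue together all cores and collar classes of bounded level. Adjacent vertices define $\equiv$-equivalent contact structures. For a cut $F$ that defines a vertex of $G$, denote the connected component of this vertex by $[F]$.

\begin{prop}\label{rho-prop}
There is a map $\rho$ from good classes to connected components of $G$ with the following properties.
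\begin{enumerate}
\item If $y$ is a destabilization of $x$, then $\rho(x)=\rho(y)$.
\item If a cut $F$ of $x$ has types in $\mathscr W_1$ and a core of level at most $B_0$, then $\rho(x)=[F]$.
\item If a cut $F$ of $x$ has types in $\mathscr W_0$ and a core of level at most $B_2$, then $\rho(x)=[F]$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|x|$. Suppose that $\rho$ has been defined and has these properties at all lower levels. Let $s$ be a state of $x$. Call the following components of $G$ the \emph{values} of $s$:
\begin{itemize}
\item $\rho(y)$, where $y$ is a destabilization given by a site of $s$;
\item $[F]$, where $F$ is a cut defined by walls of $s$, with types in $\mathscr W_0$ and a core of level at most $B_1$.
\end{itemize}

\emph{A site that misses the walls of $F$ gives the value $[F]$.} Indeed, by \eqref{miss-eq} its bypass lies in a collar or in the core. So $y$ has a cut with the same labels, and with the same or a destabilized core. Apply (3) to $y$, and use (E1).

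\emph{Every state has exactly one value.} Suppose $s$ is rich. It has a site by Lemma~\ref{site-lem}. All sites give the same value, by Lemma~\ref{join-lem} and by (1) at lower levels. Every cut $F$ as above gives this value too, by Lemma~\ref{site-lem}(1).

Suppose $s$ is poor. By (B0), such a cut exists, and every site misses the walls of some such cut. Any two such cuts give the same value, by (B2) and (E2).

\emph{A transition $s\to s'$ preserves the value.} Suppose one of the two states is poor. Transitions are reversible, so we may assume it is $s$. By (B0), choose walls missing the attaching arc. By \eqref{miss-eq}, they are also walls of $s'$ and define the same cut.

Suppose both states are rich. Remove the bypass of the transition from the ball containing it. By Lemma~\ref{site-lem}(2), a rich rectangle of $s$ still has a site. The bypass of this site is disjoint from the faces of both states, so it gives a common value.

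We define $\rho(x)$ to be the common value of all states of $x$. Property (1) holds because every destabilization is given by a site of some state.

We now prove (2). If a collar of $F$ has a rich state, destabilize an edge in that collar. This changes neither the labels nor the core, so (1) and the induction hypothesis give $\rho(x)=[F]$.

Otherwise, (B1) provides a cut $F'$ defined by walls in the collars, and $[F']=[F]$ by (E2). Keep the prisms of these walls and the strips along them fixed, and extend the strips to convex faces for the whole of $X$. We obtain a state of $x$ having the same walls. Thus $[F']$ is its value, and $\rho(x)=[F]$.

Finally, we prove (3). If the core of $F$ has a rich state, destabilize it, and use (1), (E1), and the induction hypothesis. Otherwise, (B0) applied to the core gives a cut $F'$ of $x$ to which (2) applies. By (E2), we get $\rho(x)=[F']=[F]$.
\end{proof}

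\begin{coro}\label{equiv-coro}
The relation $\equiv$ is decidable for good contact structures on $X$.
\end{coro}

\begin{proof}
Present the two structures as $\xi_x$ and $\xi_{x'}$, and construct $G$. Let $F$ and $F'$ be the cuts of $x$ and $x'$ with no collars. We claim that $\xi_x\equiv\xi_{x'}$ if and only if $[F]=[F']$. The `if' part holds by the construction of $G$.

Conversely, let $\xi_x\equiv\xi_{x'}$. Then $\xi_{x'}$ is isotopic to the structure obtained from $\xi_x$ by attaching Dehn twisted invariant collars. The latter structure is $\xi_{x''}$ for a class $x''$ having a cut with core $x$ and with the same types and labels as $F$. Since $x'$ and $x''$ have a common stabilization, Proposition~\ref{rho-prop} gives
$$[F']=\rho(x')=\rho(x'')=[F].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp-theo}]
Let $X$ and $X'$ be the exteriors of $L$ and $L'$, with contact structures $\xi$ and $\xi'$. Their Epstein--Penner decompositions, taken with equal cusp volumes, can be found exactly. One searches through decompositions with algebraic vertex coordinates and checks the criterion of \cite{We}.

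By Mostow--Prasad rigidity and Waldhausen's theorem \cite{Wa}, every diffeomorphism $X\to X'$ is isotopic to an isometry. The isometries are the combinatorial isomorphisms of the two decompositions. So we can list the finitely many morphisms from $L$ to $L'$.

Suppose the links are Legendrian. Keep the morphisms that preserve the contact framings. Represent each of them by a diffeomorphism $f:X\to X'$ that agrees on the boundary with the standard identification of the neighborhoods of the links. Such a representative is unique up to isotopy relative to $\partial X$ and boundary-parallel Dehn twists.

A contactomorphism taking $L$ to $L'$ can be deformed so as to be standard on these neighborhoods. Hence one exists if and only if $\xi\equiv f^*\xi'$ for some $f$ on the list. Both structures are good, so Corollary~\ref{equiv-coro} decides this.

Now let $L$ and $L'$ be Legendrian approximations of null-homologous transverse links. The transverse links are contactomorphic if and only if some negative stabilizations of $L$ and $L'$ are \cite{EFM,EH}. Find a Seifert surface of $L$, and stabilize $L$ negatively until $k_i\geqslant D+4$ for all $i$.

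For each morphism $\eta$ on the list, perform further negative stabilizations of $L$ and $L'$ so that $\eta$ preserves the contact framings. By Proposition~\ref{cancel-prop}, if $\eta$ becomes contact after still more negative stabilizations, then it is contact already. So it suffices to apply the Legendrian case to finitely many pairs of links.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{hyp-theo} concerns equivalence under contactomorphisms. This coincides with Legendrian or transverse isotopy when the contactomorphism group of the ambient manifold is connected, as it is for $\mathbb S^3$. We do not decide isotopy in general. Tightness is an assumption on the input, and the algorithm does not check it.

We have not treated non-hyperbolic links outside $\mathbb S^3$. Hyperbolicity enters the main argument through \eqref{rivin-eq}, which confines all long coils to collars of the boundary. Without it, coils can follow many mutually intersecting tori, and Lemma~\ref{label-lem} no longer accounts for them. The assumption that transverse links be null-homologous is used only to apply Proposition~\ref{cancel-prop}.

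The polynomial bound in Theorem~\ref{grid-theo} is proved for nine of the sixteen quotients. For each of the other seven, stabilizations of both signs are allowed for at least one of $\xi_+$ and $\xi_-$, and the count in Proposition~\ref{cancel-prop} gives nothing when the two signs are balanced. A polynomial bound for all sixteen quotients would place the topological equivalence of links in polynomial space. We do not know whether such a bound holds.

\end{document}
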